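\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Tk}{\mathcal T}
\newcommand{\Dk}{\mathcal D}
\newcommand{\Qk}{\mathcal Q}
\newcommand{\Sk}{\mathcal S}
\newcommand{\Mc}{\mathscr M}
\newcommand{\Nc}{\mathscr N}
\newcommand{\fra}{\mathfrak f}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bL}{\mathbf L}
\newcommand{\bz}{\mathbf z}
\newcommand{\bc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
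\newcommand{\tr}{{\sf T}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{d_\partial}
\newcommand{\wh}{\widehat}

\title{Exact local dimensions of spectral measures for substitution tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solomyak and Trevi\~no used the spectral cocycle to bound from below the local dimension of spectral measures of deformed pseudo-self-similar tilings in $\R^d$. Because of boundary effects, their bound never exceeds $2$. We show that the same cocycle, measured modulo twisted coboundaries, determines the lower and upper local dimensions exactly, at every frequency and in the whole range $[0,\infty]$. At Lebesgue almost every frequency the answer is a pointwise Lyapunov exponent, and at spectrally almost every frequency it is the original exponent. A larger cocycle gives a pointwise formula at every frequency up to any prescribed cap, and some cap is unavoidable in such a formula.
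\end{abstract}

\maketitle

\section{Introduction}

We compute the local dimensions of spectral measures for deformed substitution tilings of $\R^d$. Our starting point is the main theorem of Solomyak and Trevi\~no \cite[Theorem 4.2]{ST}. Let $\sig_\phi$ be the spectral measure of a test function of level zero, let $\theta$ be the expansion constant, and let $\chi^+$ be the upper Lyapunov exponent of the spectral cocycle at a frequency $\lam\neq0$, in the direction determined by $\phi$. Their theorem says that
\begin{equation}\label{old}
d^-(\sig_\phi,\lam)\ \ge\ 2\min\Bigl\{d-\frac{\chi^+}{\log\theta},\,1\Bigr\}.
\end{equation}
They ask for upper bounds, and they point out that the cap in \eqref{old} prevents them from deducing singularity of the spectrum when $d\ge2$; see \cite[Remark 4.3(e),(f)]{ST}. The loss is substantial. By Plancherel's theorem, $\chi^+\le\frac d2\log\theta$ almost everywhere. For $d\ge2$ the right-hand side of \eqref{old} is therefore equal to $2$ almost everywhere, whereas every finite measure on $\R^d$ satisfies $d^-\ge d$ almost everywhere.

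One would like to have the identity $d^-=2(d-\chi^+/\log\theta)$. We prove it at $\sig_\phi$-almost every frequency, and at every frequency where $\chi^+$ exceeds the growth rate of the boundaries of supertiles. In general it is false, even almost everywhere: the cocycle integrates $\phi$ over supertiles, and these integrals contain a flux through the boundary which the spectral measure does not see. We remove this flux by measuring the cocycle in an explicit seminorm, the distance to a space of twisted coboundaries. Our main result, Theorem~\ref{thm1}, is a two-sided estimate of spectral measures in terms of this seminorm, uniform in the frequency and the scale. It gives both local dimensions at every point, for every deformation allowed in \cite{ST}, with no cap. The estimate involves a supremum over a shrinking ball of frequencies, which can be dropped almost everywhere (Theorem~\ref{thm2}). At the remaining frequencies one can use a pointwise exponent of a larger cocycle, for which \eqref{old} becomes an equality with the cap $1$ replaced by any given integer (Theorem~\ref{thm4}).

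The closest earlier result is due to Bufetov and Solomyak \cite{BS20}, who introduced the spectral cocycle. For $d=1$ they proved that $d^-=2-2\chi^+/\log\theta$ if $\chi^+>0$, and that $d^-\ge2$ otherwise. In higher dimensions, Trevi\~no \cite{Tre} and Marshall-Maldonado \cite{MM} obtained upper bounds for the measures of small balls, and Emme \cite{Emme} found asymptotics at $\lam=0$ for undeformed tilings. These works rely on decompositions of large cubes into supertiles, as in \cite{BS13}, and the resulting estimates carry a boundary error of order $R^{d-1}$. Baake, G\"ahler and Ma\~nibo \cite{BGM} proved a singularity criterion for the diffraction of undeformed tilings in all dimensions.

Several of our tools come from elsewhere. The passage from twisted ergodic integrals to spectral measures goes back to Hof \cite{Hof}, and matrix-valued spectral measures are renormalized in \cite{BS14,BGM}. Twisted cohomology was introduced into the spectral theory of translation flows by Forni \cite{Forni}. In dimension one, the invariant section of the twisted cocycle found by Rajabzadeh and Safaee \cite{RS} (see also \cite{Sol}) is a twisted coboundary, and Lemma~\ref{lem-inv} is a higher-dimensional relative of their observation. The proof of Theorem~\ref{thm4} uses the moving least squares method \cite{Wen} and the multiscale arguments familiar from wavelet theory.

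Section~\ref{sec:back} fixes the setting, and Section~\ref{sec:cob} defines the seminorm and the boundary exponent. The results are stated in Section~\ref{sec:res}. The examples in Section~\ref{sec:ex} show that they cannot be simplified. The proofs of the theorems are collected in Section~\ref{sec:proofs}.

\section{Background}\label{sec:back}

\subsection{Tilings and deformations}
We work in the setting of \cite[Sections 2 and 3]{ST} and list the facts that we use. Let $\Tk$ be a primitive aperiodic L-PSS tiling of $\R^d$. Thus $\Tk$ is a repetitive tiling of finite local complexity by convex polytopes meeting face-to-face. It has prototiles $T_1,\dots,T_m\in\Tk$, an expanding similarity $\varphi$ of ratio $\theta>1$, and a substitution
\[
\om(T_j+y)=\{T_k+\varphi y+x:\ k\le m,\ x\in\Dk_{jk}\}
\]
such that the patches $\om(T)$, $T\in\Tk$, partition $\Tk$. The substitution matrix has Perron--Frobenius eigenvalue $\theta^d$. The supertile $\om^n(T)$ covers a ball of radius $\asymp\theta^n$ \cite[Lemma 3.9]{ST}. Every self-similar tiling is mutually locally derivable with an L-PSS tiling.

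The address map $\alpha$ identifies the group generated by recurrences of tiles with $\Z^s$, and $\varphi$ acts on this group by an integer matrix $M$. For $T\in\Tk$ let $\tau(T)$ be its type, $\bc(T)$ its control point, and $a(T)\in\Z^s$ the address of the recurrence from $T_{\tau(T)}$ to $T$. Then $a(T_j)=0$ and $T=T_{\tau(T)}+\bL_0a(T)$, where $\bL_0$ is a $d\times s$ matrix with $\bL_0M=\varphi\bL_0$. If $S\in\om(T)$ corresponds to $x\in\Dk_{jk}$, then
\[
a(S)=Ma(T)+\alpha(x).
\]
For nearby tiles, $a(S)-a(T)$ is determined by a bounded patch containing them.

Fix an admissible elementary deformation $\fra$, with $d\times s$ shape matrix $\bL=\bL_\fra$. The deformed tiling is
\[
\Tk^\fra=\{T^\fra_{\tau(T)}+\bL a(T):\ T\in\Tk\}.
\]
It has the same combinatorics as $\Tk$, and the natural bijection between the control points of $\Tk$ and $\Tk^\fra$ is bi-Lipschitz \cite[Lemma 3.10]{ST}. It is linearly repetitive, and its hull $X^\fra$ has a unique invariant probability measure $\mu$ \cite[Corollary 3.12]{ST}.

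\subsection{Geometry of supertiles}
Put $D=(\theta-1)^{-1}\max\{|\bc(S)-\varphi\bc(T)|:S\in\om(T)\}$. By induction, $|\bc(S)-\varphi^n\bc(T)|\le D(\theta^n-1)$ for $S\in\om^n(T)$. Hence
\begin{equation}\label{contr}
|\bc(T)-\bc(T')|-2D\le\theta^{-n}\bigl(|\bc(S)-\bc(S')|-2D\bigr),\qquad S\in\om^n(T),\ S'\in\om^n(T').
\end{equation}
Let $\rho=2D+2D_{\max}+1$, where $D_{\max}$ is the largest diameter of a tile of $\Tk$. We call $S,T\in\Tk$ \emph{neighbors} if $|\bc(S)-\bc(T)|\le\rho$; in particular, a tile is its own neighbor. By \eqref{contr}, the parents of neighbors are neighbors.

Let $A_n(T)$ be the support of the deformation of $\om^n(T)$, and let $p_n(T)=\bL M^na(T)$. The sets $A_n(T)$ tile $\R^d$, and $A_n(T)=A_n(T_{\tau(T)})+p_n(T)$. All balls below are closed. Constants $C,c>0$ may change from line to line and never depend on the level.

\begin{lemma}\label{lem-geom}
There are $\kappa>0$ and $n_0$ such that, for all $S,T\in\Tk$:
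\begin{enumerate}
\item[(i)] $A_n(T)\subset B(p_n(T),C\theta^n)$;
\item[(ii)] $1+\theta^{-n}|p_n(S)-p_n(T)|\asymp1+|\bc(S)-\bc(T)|$;
\item[(iii)] if $n\ge n_0$ and $S,T$ are not neighbors, then $\operatorname{dist}(A_n(S),A_n(T))\ge\kappa\theta^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The control points of $\om^n(T)$ lie within $D\theta^n$ of $\varphi^n\bc(T)$. The bi-Lipschitz property gives (i) for $T=T_j$, hence for all $T$, and then it gives (ii). If $S,T$ are not neighbors, the control points of $\om^n(S)$ and $\om^n(T)$ are at distance at least $\theta^n$ by \eqref{contr}. So the deformed supports are at distance at least $c\theta^n-C$.
\end{proof}

In particular, for $R\ge1$ a ball of radius $R\theta^n$ contains $p_n(T)$ for $O(R^d)$ tiles $T$, and for at least one tile if $R$ is large enough.

\subsection{Test functions and the spectral cocycle}
Write $e(t)=\exp(-2\pi it)$, $e_\xi(t)=e(\langle\xi,t\rangle)$ and $\wh g(\xi)=\int ge_\xi$. A \emph{test function of level zero} $\phi$ on $X^\fra$ is given by $\Psi=(\psi_1,\dots,\psi_m)$, where $\psi_j\in L^2(\R^d)$ vanishes outside $T_j^\fra$, through
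\[
u(t):=\phi(\Tk^\fra-t)=\sum_{T\in\Tk}\psi_{\tau(T)}(t-p_0(T)).
\]
Its spectral measure is defined by $\int\phi(\Sk-t)\overline{\phi(\Sk)}\,d\mu(\Sk)=\int e^{2\pi i\langle\xi,t\rangle}d\sig_\phi(\xi)$. The local dimensions $d^-(\sig_\phi,\lam)$ and $d^+(\sig_\phi,\lam)$ are the lower and upper limits of $\log\sig_\phi(B(\lam,r))/\log r$ as $r\to0$. We use the convention $\log0=-\infty$.

The spectral cocycle of \cite{ST} is
\[
\Mc(\bz)=\Bigl[\sum_{x\in\Dk_{jk}}e(\langle\bz,\alpha(x)\rangle)\Bigr]_{j,k\le m},\qquad
\Mc(\bz,n)=\Mc((M^\tr)^{n-1}\bz)\cdots\Mc(\bz),\qquad \bz\in\T^s.
\]
Put
\[
\bz_n(\xi)=(M^\tr)^n\bL^\tr\xi,\qquad F_n(\xi)=\Mc(\bL^\tr\xi,n)\wh\Psi(\xi),\qquad
\chi^+(\lam)=\limsup_{n\to\infty}\tfrac1n\log\|F_n(\lam)\|.
\]
This is the exponent in \eqref{old}. Note that $\langle\bz_n(\xi),a(T)\rangle=\langle\xi,p_n(T)\rangle$. Grouping tiles into supertiles, we get
\begin{equation}\label{level}
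u(t)=\sum_{T\in\Tk}\psi^{(n)}_{\tau(T)}(t-p_n(T)),\qquad \psi_j^{(n)}=u\one_{A_n(T_j)},\qquad \wh{\psi_j^{(n)}}=(F_n)_j.
\end{equation}

\section{Twisted coboundaries and the boundary exponent}\label{sec:cob}

\subsection{The seminorm}
The \emph{$r$-collar} $[T]_r$ of a tile consists of $\tau(T)$ and the set of pairs $(\tau(S),a(S)-a(T))$ with $|\bc(S)-\bc(T)|\le r$. For each $r$ there are finitely many $r$-collars.

Let $V$ be the space of functions $v:\Tk\to\C$ that depend only on $[T]_{2\rho}$. We give it the Euclidean norm for which $\|v\|^2$ is the average of $|v|^2$ over the $2\rho$-collars. A vector in $\C^m$ is regarded as a function of $\tau(T)$, and hence as an element of $V$.

Let $E$ be the space of functions $q(T,S)$ that vanish unless $S$ and $T$ are neighbors, and that depend only on $[T]_\rho$, $\tau(S)$ and $a(S)-a(T)$. One may think of $q(T,S)$ as a mass sent from $T$ to $S$. Both $V$ and $E$ are finite-dimensional.

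\begin{defi}
For $\bz\in\T^s$, the \emph{twisted coboundary operator} $\delta_\bz:E\to V$ is
\[
(\delta_\bz q)(T)=\sum_Sq(T,S)-\sum_Sq(S,T)\,e(\langle\bz,a(S)-a(T)\rangle).
\]
For $v\in V$ we set $|v|_\bz=\operatorname{dist}(v,\delta_\bz E)$.
\end{defi}

The entries of $\delta_\bz$ are trigonometric polynomials, so $|v|_\bz$ is computed by finite linear algebra. The seminorm does not depend on the deformation, and it is bounded by the usual norm on $\C^m$. The quotient $V/\delta_\bz E$ plays the role of top-degree cohomology with twisted coefficients.

The matrix $\Mc(\bz)$ extends to $V$ by
\[
(\Mc(\bz)v)(T)=\sum_{S\in\om(T)}e(\langle\bz,a(S)-Ma(T)\rangle)\,v(S).
\]

\begin{lemma}\label{lem-inv}
We have $\Mc(\bz)V\subset V$ and $\Mc(\bz)\delta_\bz E\subset\delta_{M^\tr\bz}E$. Thus the spectral cocycle induces a bounded cocycle on the spaces $V/\delta_\bz E$.
\end{lemma}

\begin{proof}
By \eqref{contr}, if $r\ge2D$ then $[T]_r$ determines the $r$-collars of all tiles in $\om(T)$. This gives the first claim. It also shows that for $q\in E$ the function
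\[
q'(T,T')=\sum_{S\in\om(T)}\ \sum_{S'\in\om(T')}e(\langle\bz,a(S)-Ma(T)\rangle)\,q(S,S')
\]
belongs to $E$. Substituting it into the definition gives $\delta_{M^\tr\bz}q'=\Mc(\bz)\delta_\bz q$.
\end{proof}

\subsection{The boundary exponent}
Let $\partial_n(T)$ be the set of tiles in $\om^n(T)$ that have a neighbor outside $\om^n(T)$, and put
\[
\dd=\limsup_{n\to\infty}\frac{\log\max_T\#\partial_n(T)}{n\log\theta}.
\]
If $\Tk$ is itself self-similar, its supertiles are dilated polytopes and $\dd=d-1$.

\begin{lemma}\label{lem-bd}
We always have $d-1\le\dd<d$.
\end{lemma}

\begin{proof}
The boundary of the support of $\om^n(T)$ is covered by $\partial_n(T)$, and it projects onto a $(d-1)$-dimensional ball of radius $c\theta^n$. This gives the lower bound.

Choose $k$ so that every $\om^k(S)$ contains a tile outside $\partial_k(S)$. Give the tiles Perron--Frobenius weights, so that $\om^k$ multiplies weights by $\theta^{kd}$. The set $\partial_{n+k}(T)$ is contained in the union of the patches $\om^k(S)$ with $S\in\partial_n(T)$, and it misses a tile in each of them. So its weight is at most $\theta^{kd}-c$ times the weight of $\partial_n(T)$.
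\end{proof}

\section{Statement of results on local dimension}\label{sec:res}

In the four theorems below, $\Tk$ and $\fra$ are as in Section~\ref{sec:back} and $\phi$ is any test function of level zero. Define
\[
h_n(\xi)=\bigl|\Mc(\bL^\tr\xi,n)\wh\Psi(\xi)\bigr|_{\bz_n(\xi)},\qquad H_n(\lam)=\sup_{|\xi-\lam|\le\theta^{-n}}h_n(\xi).
\]
We say that a sequence $x_n\ge0$ \emph{gives the local dimensions at $\lam$} if the following identities hold in $[0,\infty]$:
\begin{equation}\label{formula}
d^-(\sig_\phi,\lam)=2d-2\limsup_{n\to\infty}\frac{\log x_n}{n\log\theta},\qquad
d^+(\sig_\phi,\lam)=2d-2\liminf_{n\to\infty}\frac{\log x_n}{n\log\theta}.
\end{equation}

\begin{theorem}\label{thm1}
For every $K\ge1$ there is a constant $C$, independent of $\phi$, such that for all $\lam\in\R^d$ and $n\ge n_0$,
\begin{equation}\label{two}
C^{-1}\sig_\phi(B(\lam,\theta^{-n}))\ \le\ \theta^{-2nd}H_n(\lam)^2\ \le\ C\int\frac{d\sig_\phi(\xi)}{(1+\theta^n|\xi-\lam|)^{2K}}.
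\end{equation}
Consequently, $H_n(\lam)$ gives the local dimensions at every $\lam\in\R^d$.
\end{theorem}

\begin{theorem}\label{thm2}
{\rm (i)} For Lebesgue-a.e.\ $\lam$, the sequence $h_n(\lam)$ gives the local dimensions at $\lam$.

{\rm (ii)} For $\sig_\phi$-a.e.\ $\lam$ and all sufficiently large $n$,
\[
n^{-2}\sig_\phi(B(\lam,\theta^{-n}))\le\theta^{-2nd}h_n(\lam)^2\le\theta^{-2nd}\|F_n(\lam)\|^2\le n^2\sig_\phi(B(\lam,\theta^{-n})).
\]
Hence $\|F_n(\lam)\|$ gives the local dimensions at $\sig_\phi$-a.e.\ $\lam$.
\end{theorem}

The next theorem describes what the exponent of \cite{ST} determines.

\begin{theorem}\label{thm3}
The identity
\begin{equation}\label{ideal}
d^-(\sig_\phi,\lam)=2\Bigl(d-\frac{\chi^+(\lam)}{\log\theta}\Bigr)
\end{equation}
holds in each of the following cases:
\begin{enumerate}
\item[(i)] for every $\lam$ with $\chi^+(\lam)>\dd\log\theta$;
\item[(ii)] for Lebesgue-a.e.\ $\lam$ with $\chi^+(\lam)>\frac12\dd\log\theta$;
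\item[(iii)] for $\sig_\phi$-a.e.\ $\lam$.
\end{enumerate}
The inequality $\ge$ in \eqref{ideal} holds for Lebesgue-a.e.\ $\lam$, with no condition on $\chi^+(\lam)$.
\end{theorem}

A larger cocycle gives a pointwise exponent at all frequencies.

\begin{theorem}\label{thm4}
Fix an integer $k\ge1$. There are an integer $N$ and square matrices $\Nc_n(\bz)$, $n\ge0$, of a fixed finite size and independent of $\phi$, with the following properties. Their entries are trigonometric polynomials on $\T^s$ of bounded degree with bounded coefficients. For every $\lam\in\R^d$, the exponent
\[
\chi_k^+(\lam)=\limsup_{n\to\infty}\frac1{nN}\log\bigl\|\Nc_{n-1}(\bz_{(n-1)N}(\lam))\cdots\Nc_1(\bz_N(\lam))\,\Nc_0(\bz_0(\lam))\,v_0\bigr\|,
\]
where the vector $v_0=v_0(\lam,\Psi)$ is linear in $\Psi$, satisfies
\[
\min\{d^-(\sig_\phi,\lam),\,2k\}=2\min\Bigl\{d-\frac{\chi_k^+(\lam)}{\log\theta},\,k\Bigr\}.
\]
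The matrices and the vector are given by \eqref{defv} and \eqref{recur} below. The matrix function $\Nc_n$ depends on $n$ only through the renormalized shape $\theta^{-nN}\bL M^{nN}$. If the tiling is undeformed, it does not depend on $n$.
\end{theorem}

We record two consequences. The first extends the singularity criteria of \cite{BS20,BGM} to deformed tilings in all dimensions.

\begin{corollary}\label{cor1}
If $\liminf_n\frac1n\log h_n(\lam)<\frac d2\log\theta$ for Lebesgue-a.e.\ $\lam$, then $\sig_\phi$ is singular. If, for every $\ell\ge0$ and Lebesgue-a.e.\ $\lam$,
\[
\liminf_{n\to\infty}\tfrac1n\log\|\Mc(\bz_\ell(\lam),n)\|<\tfrac d2\log\theta,
\]
then $(X^\fra,\R^d,\mu)$ has purely singular spectrum.
\end{corollary}

\begin{corollary}\label{cor2}
Suppose that $\det M\ne0$ and that no eigenvalue of $M$ is a root of unity. There is a finite set $\Delta\subset[0,\infty]$, depending only on $\Tk$ and $\om$, with the following property. For Lebesgue-a.e.\ admissible shape matrix $\bL$ and every test function $\phi$ of level zero, $d^-(\sig_\phi,\lam)=d^+(\sig_\phi,\lam)\in\Delta$ for Lebesgue-a.e.\ $\lam$.
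\end{corollary}

\begin{remark}\label{rem}
(a) The frequency $\lam=0$ is included in all statements about every $\lam$.

(b) A test function \emph{of level $\ell$} is one that has the form \eqref{level} for $n\ge\ell$. Theorems~\ref{thm1}--\ref{thm3} hold for such functions, with $F_n=\Mc(\bz_\ell,n-\ell)F_\ell$ and $n_0\ge\ell$. The proofs are the same, started at level $\ell$.

(c) For a fixed deformation, we do not claim that $d^-=d^+$ almost everywhere. Theorem~\ref{thm2} reduces this question to the existence of a Lyapunov exponent along the subspace $\bL^\tr\R^d$.
\end{remark}

\section{Examples}\label{sec:ex}

Consider the undeformed tiling by labeled unit cubes generated by a direct product of substitutions. In each of the first $d-1$ coordinates we take the Rudin--Shapiro substitution, and in the last one we take the period doubling substitution $\mathsf a\mapsto\mathsf{ab}$, $\mathsf b\mapsto\mathsf{aa}$. See \cite{BG} for both. We square the product in order to have a fixed point. Then $\theta=4$ and $\dd=d-1$.

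\begin{example}[The threshold in Theorem~\ref{thm3}(i)]
Let $\phi=1$ and $\lam=(0,\dots,0,\frac13)$. Integrating $e_\lam$ over a cube of side $4^n$ gives $\|F_n(\lam)\|\asymp4^{n(d-1)}$. Thus $\chi^+(\lam)=\dd\log\theta$. But $\sig_\phi$ is a point mass at $0$, so $d^-(\sig_\phi,\lam)=\infty$.
\end{example}

\begin{example}[The threshold in Theorem~\ref{thm3}(ii)]
Let $\phi$ be the product of the Rudin--Shapiro signs in the first $d-1$ coordinates. The two Rudin--Shapiro polynomials of length $4^n$ satisfy $|P|^2+|Q|^2=2\cdot4^n$ on the unit circle. Therefore, if no coordinate of $\lam$ is an integer,
\[
\|F_n(\lam)\|\asymp4^{n(d-1)/2}\,|\sin(\pi4^n\lam_d)|.
\]
So $\chi^+(\lam)=\frac12\dd\log\theta$ almost everywhere. Since $u$ does not depend on $t_d$, the measure $\sig_\phi$ is carried by $\{\xi_d=0\}$, and $d^-=\infty$ almost everywhere. Thus the seminorm in Theorems~\ref{thm1} and~\ref{thm2}(i) cannot be replaced by the norm.
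\end{example}

\begin{example}[A pointwise formula needs a cap]
Let $\lam_*=\sum_{j\ge1}2^{-j!}$ and $\lam=(0,\dots,0,\lam_*)$. Choose $g\in C_c^\infty(0,1)$ with $\wh g(\lam_*)\ne0$. For a polynomial $\Pi$, define $\phi_\Pi$ by placing the function
\[
\Pi\Bigl(\frac1{2\pi i}\frac{\partial}{\partial t_d}-\lam_*\Bigr)g(t_d)
\]
on each cube whose last label is $\mathsf a$, and zero on the other cubes. Then $d\sig_{\phi_\Pi}=|\Pi(\xi_d-\lam_*)|^2d\sig_{\phi_1}$, and this measure is carried by the last coordinate axis.

The one-sided period doubling sequence has $\mathsf a$ at the positions given by $\sum_{i\ge0}(-1)^i\one_{2^i\Z}$. Hence $\sig_{\phi_1}$ has an atom of mass $\frac49\,4^{-n}|\wh g(\xi_d)|^2$ at $\xi_d=l2^{-n}$, for $l$ odd and $n\ge1$. The partial sums of $\lam_*$ provide atoms of mass $\asymp4^{-j!}$ at distance $\asymp2^{-(j+1)!}$ from $\lam$. It follows that
\[
d^-(\sig_{\phi_\Pi},\lam)=2\operatorname{ord}_0\Pi\qquad\text{for }\Pi\neq0.
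\]

For $\Pi(x)=x$ we have $\wh\Psi(\lam)=0$, so $h_n(\lam)=0$ for all $n$ and $\chi^+(\lam)=-\infty$, while $d^-=2$. Thus the cap in \eqref{old} is attained, and the supremum in Theorem~\ref{thm1} cannot be omitted at every point.

More generally, consider any finite-dimensional cocycle whose initial vector at $\lam$ is linear in $\Psi$. This vector vanishes for some $\Pi\ne0$, although $d^-(\sig_{\phi_\Pi},\lam)<\infty$. So no such cocycle satisfies Theorem~\ref{thm4} with $k=\infty$.
\end{example}

\section{Proofs}\label{sec:proofs}

We write $\sig=\sig_\phi$, and we denote the integral in \eqref{two} by $\Phi_K(n,\lam)$.

\subsection{Smooth windows}
A \emph{window of level $n$ and order $K$} is a $C^K$ function $W$, supported in a ball of radius $C\theta^n$, such that $|\partial^\beta W|\le C\theta^{-n|\beta|}$ for $|\beta|\le K$. The center of the ball is arbitrary. Fix $w_*\in C_c^\infty(\R^d)$ with $|\wh w_*|\ge1$ on the unit ball.

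\begin{lemma}\label{lem-win}
{\rm (i)} If $W$ is a window of level $n$ and order $K+d$, then
\[
\Bigl|\int ue_\lam W\Bigr|^2\le C\theta^{2nd}\,\Phi_K(n,\lam).
\]
Here $C$ depends on $K$ and the constants of the window, but not on $\phi$ or $\lam$.

{\rm (ii)} We have $\sig(B(\lam,\theta^{-n}))\le\theta^{-2nd}\sup_y\bigl|\int u(t)e_\lam(t)\,w_*(\theta^{-n}(t-y))\,dt\bigr|^2$.
\end{lemma}

\begin{proof}
For a continuous compactly supported $W$, put $U(y)=\int u(t)e_\lam(t)W(t-y)\,dt$. Then $|U|$ is a continuous function on $X^\fra$ evaluated along the orbit of $\Tk^\fra$. By unique ergodicity and the spectral theorem, its mean square over $\R^d$ is
\begin{equation}\label{mean}
\operatorname{Mean}|U|^2=\int|\wh W(\lam-\xi)|^2\,d\sig(\xi).
\end{equation}
This proves (ii).

For (i), apply \eqref{mean} to $\partial^\beta W$ with $|\beta|\le d$. Integrating by parts $K$ times, we get
\[
\operatorname{Mean}|\partial^\beta U|^2\le C\theta^{2n(d-|\beta|)}\Phi_K(n,\lam).
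\]
The Sobolev inequality gives
\[
|U(y)|^2\le C\sum_{|\beta|\le d}\theta^{n(2|\beta|-d)}\int_{B(y,\theta^n)}|\partial^\beta U|^2.
\]
By linear repetitivity, the patch covering the support of $W$ recurs in every ball of radius $C\theta^n$. Hence $|U(y)|=|U(0)|$ on a $2\theta^n$-separated set of lower density at least $c\theta^{-nd}$. Averaging the last inequality over this set proves (i).
\end{proof}

We shall use two elementary bounds. For $0<\eps<1$,
\begin{equation}\label{tail}
\Phi_K(n,\lam)\le\sig(B(\lam,\theta^{-(1-\eps)n}))+\sig(\R^d)\,\theta^{-2K\eps n}.
\end{equation}
Also, summing over annuli, for fixed $\lam$ we have
\begin{equation}\label{holder}
\Phi_K(n,\lam)\le C\theta^{-2\nu n}\qquad\text{if }\nu=0\text{ or }0<\nu<\min\{\tfrac12d^-(\sig,\lam),K\}.
\end{equation}

\begin{lemma}\label{lem-dim}
Suppose that $x_n\le H_n(\lam)$, and that for all $\eps,A>0$ and all large $n$,
\[
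\sig(B(\lam,\theta^{-(1+\eps)n}))\le C\theta^{-2nd}x_n^2+\theta^{-An}.
\]
If the second inequality in \eqref{two} holds for all $K$, then $x_n$ gives the local dimensions at $\lam$.
\end{lemma}

\begin{proof}
By \eqref{tail} with $K$ large, $\theta^{-2nd}x_n^2\le C\sig(B(\lam,\theta^{-(1-\eps)n}))+\theta^{-An}$ for large $n$. Local dimensions can be computed along any geometric sequence of radii. Take logarithms in the two inequalities and pass to the lower, respectively upper, limit. Then let $A\to\infty$ and $\eps\to0$.
\end{proof}

Finally, fix a smooth $w\ge0$ with $\int w=1$, supported in $B(0,\kappa/(4\theta))$, and put
\[
w_n(t)=\theta^{-nd}w(\theta^{-n}t),\qquad\eta_{n,T}=\one_{A_n(T)}*w_n.
\]
These are windows of level $n$ and of every order, and $\sum_T\eta_{n,T}=1$. For $n\ge n_0$, the support of $\eta_{n,T}$ meets $A_n(S)$ only if $S$ is a neighbor of $T$.

\subsection{Proof of Theorem \ref{thm1}}
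We first show that the spectral measure does not see coboundaries. The function $h_n$ is an infimum of continuous functions, so it is Borel.

\begin{prop}\label{prop-dom}
For every $n$ there is a Radon measure $\mm_n$ on $\R^d$, independent of $\phi$, such that
\[
d\sig\le Ch_n^2\,d\mm_n\qquad\text{and}\qquad\mm_n(B(\lam,\theta^{-n}))\le C\theta^{-2nd}\quad\text{for all }\lam.
\]
\end{prop}

\begin{proof}
Let $Y$ be the translation orbit closure of the marked point set $\{(p_n(T),[T]_{2\rho}):T\in\Tk\}$. This set has finite local complexity, so $Y$ is compact. Replacing each marked point by the corresponding supertile defines a factor map $Y\to X^\fra$. Fix an invariant probability measure on $Y$. It projects to $\mu$, so $\sig$ may be computed on $Y$.

For a collar $P$ and a compactly supported $g\in L^2$, define $f_P^g\in L^2(Y)$ as the sum of $g(-x)$ over the points $x$ with mark $P$. Convolving $f_P^g$ with $g'$ along orbits gives $f_P^{g*g'}$, which is symmetric in $g$ and $g'$. Hence the cross-spectral measures with any $f\in L^2(Y)$ satisfy $\wh{g'}\,\sig_{f_P^g,f}=\wh g\,\sig_{f_P^{g'},f}$.

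The function $g_0(t)=e^{t_1+\dots+t_d}\one_{[0,1]^d}(t)$ has a nonvanishing Fourier transform. Put
\[
\Sigma_{PP'}=|\wh g_0|^{-2}\,\sig_{f_P^{g_0},f_{P'}^{g_0}},\qquad\mm_n=\sum_P\Sigma_{PP}.
\]
The density of the matrix $\Sigma$ with respect to $\mm_n$ is positive semidefinite of trace one. So there are nonnegative Hermitian forms $\mathsf G_\xi$ on $V$, with $\mathsf G_\xi(v)\le C\|v\|^2$, such that for every family $\mathbf g=(g_P)$,
\begin{equation}\label{matrix}
\text{the spectral measure of }\ \sum_Pf_P^{g_P}\ \text{ is }\ \mathsf G_\xi(\wh{\mathbf g}(\xi))\,d\mm_n(\xi).
\end{equation}
In particular, $d\sig=\mathsf G_\xi(F_n(\xi))\,d\mm_n$ by \eqref{level}.

Given $q\in E$, define
\[
g_{[T]_{2\rho}}(t)=\sum_Sq(T,S)\,g_0(t)-\sum_Sq(S,T)\,g_0\bigl(t-p_n(S)+p_n(T)\bigr).
\]
Then $\wh{\mathbf g}(\xi)=\wh g_0(\xi)\,\delta_{\bz_n(\xi)}q$. On the other hand, exchanging $S$ and $T$ in the second sum shows that $\sum_Tg_{[T]_{2\rho}}(t-p_n(T))=0$ for all $t$. This is a local identity, so $\sum_Pf_P^{g_P}=0$ on $Y$. Apply \eqref{matrix} as $q$ runs over a basis of $E$. For $\mm_n$-a.e.\ $\xi$, the form $\mathsf G_\xi$ vanishes on $\delta_{\bz_n(\xi)}E$. Since it is nonnegative, $\mathsf G_\xi(v)\le C|v|^2_{\bz_n(\xi)}$ for all $v$. This proves the first claim.

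For the second, take $g(t)=\theta^{-nd}w_*(\theta^{-n}t)e_{-\lam}(t)$. Then $|\wh g|\ge1$ on $B(\lam,\theta^{-n})$, and $|f_P^g|\le C\theta^{-nd}$ by Lemma~\ref{lem-geom}. Hence $\Sigma_{PP}(B(\lam,\theta^{-n}))\le\|f_P^g\|_2^2\le C\theta^{-2nd}$.
\end{proof}

It follows that
\begin{equation}\label{upper}
\sig(B(\lam,r))\le C\theta^{-2nd}\sup_{B(\lam,r)}h_n^2\qquad\text{for }r\le\theta^{-n},
\end{equation}
which contains the first inequality in \eqref{two}.

For the second inequality we show that a sharp cutoff and a smooth one differ by a coboundary. Fix $\xi$ and $n\ge n_0$, and put
\[
q(T,S)=\int_{A_n(T)}u(t)\,\eta_{n,S}(t)\,e_\xi(t-p_n(T))\,dt.
\]
This number vanishes unless $S$ and $T$ are neighbors, and it depends only on their types and on $a(S)-a(T)$. So $q\in E$. Since the functions $\eta_{n,S}$ sum to one, $\sum_Sq(T,S)=F_n(\xi)_{\tau(T)}$. Since the sets $A_n(S)$ tile $\R^d$,
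\begin{align*}
\bigl(F_n(\xi)-\delta_{\bz_n(\xi)}q\bigr)(T)&=\sum_Sq(S,T)\,e_\xi(p_n(S)-p_n(T))\\
&=\int_{\R^d}u(t)\,\eta_{n,T}(t)\,e_\xi(t-p_n(T))\,dt.
\end{align*}
Lemma~\ref{lem-win}(i) now gives $h_n(\xi)^2\le C\theta^{2nd}\Phi_K(n,\xi)$. If $|\xi-\lam|\le\theta^{-n}$, then $\Phi_K(n,\xi)\le4^K\Phi_K(n,\lam)$. This proves \eqref{two}, and the last assertion of the theorem follows from Lemma~\ref{lem-dim}. \qed

\subsection{Proof of Theorem \ref{thm2}}
From now on constants may depend on $\phi$. We use the Remez inequality of Brudnyi and Ganzburg \cite{BrG}: if $\Pi$ is a polynomial of degree at most $J$ and $Z$ is a subset of positive measure of a cube $Q\subset\R^d$, then
\[
\sup_Q|\Pi|\le\bigl(4d\,|Q|/|Z|\bigr)^J\sup_Z|\Pi|.
\]
An \emph{$N$-quasipolynomial} is a function $f=\sum_{j\le N}\Pi_je_{b_j}$ with $\deg\Pi_j\le N$, $b_j\in\R^d$ and $|b_j|\le N$. The next lemma is a soft form of the Tur\'an--Nazarov inequality \cite{Naz}.

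\begin{lemma}\label{lem-quasi}
There are $C,c_0>0$, depending only on $N$ and $d$, with the following property. For every $N$-quasipolynomial $f$ and every $r\in(0,1)$, there is a set $Z\subset[0,1]^d$ with $|Z|\le Cr^{c_0}$ such that
\[
|f(t')-f(t)|\le\tfrac12|f(t)|\qquad\text{for }t\in[0,1]^d\setminus Z,\ |t'-t|\le r.
\]
\end{lemma}

\begin{proof}
We may assume that $f\not\equiv0$ and that $r$ is small. In each variable, $f$ satisfies a monic linear differential equation of order $N'=N(N+1)$ with bounded constant coefficients. Let $\mathbf y(t)$ be the vector of the derivatives $\partial^\beta f(t)$ with all $\beta_i<N'$. The equations give $|\partial^\beta f(t)|\le C_\beta|\mathbf y(t)|$ for every $\beta$. By Gr\"onwall's inequality we may normalize $f$ so that $|\mathbf y|\asymp1$ on $[-1,2]^d$.

Let $J=dN'$, and divide $[0,1]^d$ into cubes $Q$ of side $\eps$. The Taylor polynomial $\Pi$ of degree $J$ at the center of $Q$ satisfies $|f-\Pi|\le C\eps^{J+1}$ on $Q$. One of its derivatives at the center has modulus at least $c$, so $\sup_Q|\Pi|\ge c\eps^J$. By the Remez inequality, the set $Z=\{|f|\le\eps^{J+1}\}$ occupies a proportion at most $C\eps^{1/J}$ of each $Q$. It remains to choose $\eps^{J+1}\asymp r$ with $\eps^{J+1}\ge2r\sup_{[-1,2]^d}|\nabla f|$.
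\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(i)]
Fix $\eps,A>0$, and divide $\R^d$ into cubes $Q$ of side $\theta^{-(1+\eps)n}$. By \eqref{level} and Lemma~\ref{lem-geom}(i), $\|\partial^\beta F_n\|\le C_\beta\theta^{n(d+|\beta|)}$. Hence, for large $n$, the function $F_n$ is within $\theta^{-An}$ of a vector polynomial $\Pi_Q$ on the tripled cube $3Q$. The degree of $\Pi_Q$ is bounded in terms of $\eps$ and $A$.

Fix a basis of $E$, and let $l$ be the maximal rank of $\delta_{\bz_n(\xi)}$ for $\xi\in\R^d$. Choose $l$ columns of this matrix that are independent at some point, and let $\Omega(\xi)$ be their exterior product (with $\Omega=1$ if $l=0$). Wherever $\Omega(\xi)\ne0$, these columns span $\delta_{\bz_n(\xi)}E$, and so
\[
|\Pi_Q(\xi)|_{\bz_n(\xi)}=\frac{\|\Omega(\xi)\wedge\Pi_Q(\xi)\|}{\|\Omega(\xi)\|}.
\]
The frequencies in the entries of $\delta_{\bz_n(\xi)}$ are the vectors $p_n(S)-p_n(T)$ for neighbors $S,T$. There are boundedly many of them, and they have size $O(\theta^n)$. After $Q$ is rescaled to the unit cube, all coordinates of $\Omega$ and of $\Omega\wedge\Pi_Q$ are therefore $N$-quasipolynomials, with $N$ independent of $n$ and $Q$.

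Apply Lemma~\ref{lem-quasi} to each coordinate, with $r=\theta^{-\eps n}$. Discard the exceptional sets and the null set $\{\Omega=0\}$; together they occupy a proportion at most $C\theta^{-c_0\eps n}$ of $Q$. If $\lam$ is in the remaining part of $Q$ and $|\xi-\lam|\le\theta^{-(1+2\eps)n}$, then
\[
\|\Omega(\xi)\|\ge\tfrac12\|\Omega(\lam)\|>0,\qquad\|\Omega(\xi)\wedge\Pi_Q(\xi)\|\le\tfrac32\|\Omega(\lam)\wedge\Pi_Q(\lam)\|.
\]
Consequently,
\[
h_n(\xi)\le3h_n(\lam)+4\theta^{-An}.
\]
By the Borel--Cantelli lemma, for a.e.\ $\lam$ this holds for all large $n$, simultaneously for all rational $\eps,A>0$. In view of \eqref{upper}, Lemma~\ref{lem-dim} applies with $x_n=h_n(\lam)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}(ii)]
Partition $\R^d$ into half-open cubes $Q$ of diameter $\theta^{-n}$, and let $Q^*$ be the closed $\theta^{-n}$-neighborhood of $Q$. For $\lam\in Q$ we have $Q\subset B(\lam,\theta^{-n})\subset Q^*$. By Proposition~\ref{prop-dom},
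\[
\sig\{\lam\in Q:\ h_n(\lam)^2<n^{-2}\theta^{2nd}\sig(Q^*)\}\le Cn^{-2}\sig(Q^*).
\]
The sets $Q^*$ have bounded overlap, so the sum over $Q$ is $O(n^{-2})$.

Next, the Sobolev inequality and Plancherel's theorem give
\[
\sum_Q\sup_Q\|F_n\|^2\le C\sum_{|\beta|\le d}\theta^{n(d-2|\beta|)}\int\|\partial^\beta F_n\|^2\le C\theta^{nd}\sum_j\|\psi_j^{(n)}\|_2^2\le C\theta^{2nd}.
\]
Hence the cubes with $\sup_Q\|F_n\|^2>n^2\theta^{2nd}\sig(Q)$ have total $\sig$-measure $O(n^{-2})$. The Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
Part (iii) and the last assertion follow from Theorem~\ref{thm2}, because $h_n\le\|F_n\|$. Write $\gamma=\chi^+(\lam)/\log\theta$.

We first check \eqref{old} in the generality needed here, that is, for $\psi_j\in L^2$ and all $\lam$. Let $W=w_*(\theta^{-n}(\cdot-y))$, $I=\int ue_\lam W$, and
\[
I_i=\sum_TW(p_i(T))\int_{A_i(T)}ue_\lam,\qquad 0\le i\le n.
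\]
Since $|\nabla W|\le C\theta^{-n}$, we have
\[
|I-I_0|\le C\theta^{n(d-1)},\qquad|I_{i+1}-I_i|\le C\theta^{(n-i)(d-1)}\|F_i(\lam)\|,\qquad|I_n|\le C\|F_n(\lam)\|.
\]
So $|I|\le C\theta^{nb}$ for every $b>\max\{\gamma,d-1\}$, and Lemma~\ref{lem-win}(ii) gives \eqref{old}.

Since $\dd\ge d-1$, it remains to prove that
\begin{equation}\label{conv}
\gamma\le\max\{\dd,\ d-\tfrac12d^-\}\ \text{ everywhere},\qquad\gamma\le\max\{\tfrac12\dd,\ d-\tfrac12d^-\}\ \text{ a.e.}
\end{equation}
Fix $b>\dd$, and let $\nu=0$ or $0<\nu<\frac12d^-(\sig,\lam)$. Put $A=A_n(T_j)$ and $g_i=\one_A*w_i$. Then
\[
\one_A=\sum_S\eta_{n_0,S}(\one_A-g_{n_0})+\sum_{i=n_0}^{n-1}\sum_S\eta_{i,S}(g_i-g_{i+1})+\eta_{n,T_j}.
\]
Consider a term $W=\eta_{i,S}(g_i-g_{i+1})$. It is a window of level $i$ and of every order. By Lemma~\ref{lem-win}(i) and \eqref{holder}, the number
\[
\int u(t)W(t)\,e_\lam(t-p_i(S))\,dt
\]
is $O(\theta^{i(d-\nu)})$. By Lemma~\ref{lem-geom}(iii), for given $i$ and $\lam$ this number is determined by $[S]_\rho$ and by the set of neighbors of $S$ that lie in $\om^{n-i}(T_j)$. Moreover, $W=0$ if all or none of the neighbors lie there. So at most $C\#\partial_{n-i}(T_j)\le C\theta^{(n-i)b}$ tiles $S$ contribute, and they fall into boundedly many classes on which the number is constant.

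The terms of the first sum have the same structure, with integrals of size $O(1)$. The last term is a single window of level $n$. Thus
\[
|F_n(\lam)_j|\le C\sum_{i=n_0}^n\theta^{i(d-\nu)}\sum_{\Sk}\Bigl|\sum_{S\in\Sk}e_\lam(p_i(S))\Bigr|.
\]
For each $n,i,j$, the index $\Sk$ runs over boundedly many sets of tiles. These sets do not depend on $\lam$, and $\#\Sk\le C\theta^{(n-i)b}$. Bounding the inner sum by $\#\Sk$ gives $\gamma\le\max\{b,d-\nu\}$, and hence the first part of \eqref{conv}.

For the second part, fix a ball $B$ and dominate $\one_B$ by a nonnegative function with compactly supported Fourier transform. Every unit ball contains boundedly many of the points $p_i(S)$, so
\[
\int_B\Bigl|\sum_{S\in\Sk}e_\lam(p_i(S))\Bigr|^2d\lam\le C\#\Sk.
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, for a.e.\ $\lam$ and all large $n$, each of the $O(n)$ inner sums is at most $n^2(\#\Sk)^{1/2}$ in modulus. This gives $\gamma\le\max\{b/2,d-\nu\}$, and \eqref{conv} follows. \qed

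\subsection{Proof of Theorem \ref{thm4}}
We replace the indicator functions of supertiles by smooth functions that also satisfy a finite refinement equation. Put $J=k+d+1$ and $\|f\|_r=\max_{|\beta|=r}\sup|\partial^\beta f|$.

\smallskip
\emph{Step 1: local polynomial reproduction.} Let $\mathbf m(y)$ be the column of monomials of degree at most $J$. Let $\varrho\ge0$ be a smooth radial function, equal to $1$ on $B(0,1)$ and supported in $B(0,2)$. For a level $i$ and a point $t$, put
\begin{gather*}
y_T=\frac{p_i(T)-t}{R\theta^i},\qquad\Gamma(t)=\sum_T\varrho(y_T)\,\mathbf m(y_T)\mathbf m(y_T)^\tr,\\
\Lambda_{i,T}(t)=\varrho(y_T)\,\mathbf m(0)^\tr\,\Gamma(t)^{-1}\mathbf m(y_T).
\end{gather*}
The points $y_T$ meet every ball of radius $C/R$. A polynomial of degree at most $J$ with unit coefficient vector has modulus at least $c$ on some ball of radius $c$ in $B(0,1)$. So we can fix $R$ such that $\Gamma(t)\ge c$ for all $i$ and $t$. Then $\Lambda_{i,T}$ is a window of level $i$ and of every order, supported in $B(p_i(T),2R\theta^i)$.

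By construction, the operator $\Qk_if=\sum_Tf(p_i(T))\Lambda_{i,T}$ fixes all polynomials of degree at most $J$. Subtracting from $f$ its Taylor polynomial at the point of evaluation, we obtain
\begin{equation}\label{jackson}
\|\Qk_if-f\|_r\le C_1\theta^{i(J+1-r)}\|f\|_{J+1},\qquad0\le r\le J+1,
\end{equation}
with $C_1$ independent of $i$. Choose $N$ such that $\Theta:=\theta^N\ge2(C_1+1)$. Then $\|\Qk_if\|_{J+1}\le\frac12\Theta\|f\|_{J+1}$.

\smallskip
\emph{Step 2: the cocycle.} Put $W_{n,T}=\Qk_0\Qk_N\cdots\Qk_{(n-1)N}\Lambda_{nN,T}$, with $W_{0,T}=\Lambda_{0,T}$, and
\begin{equation}\label{defv}
v_n(T)=\int u(t)\,W_{n,T}(t)\,e_\lam(t-p_{nN}(T))\,dt.
\end{equation}
Since $W_{n+1,T}=\sum_S\Lambda_{(n+1)N,T}(p_{nN}(S))\,W_{n,S}$, we have
\begin{equation}\label{recur}
v_{n+1}(T)=\sum_S\Lambda_{(n+1)N,T}(p_{nN}(S))\ e\bigl(\langle\bz_{nN}(\lam),a(S)-M^Na(T)\rangle\bigr)\,v_n(S).
\end{equation}

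By Lemma~\ref{lem-geom}, there is $R_1$, independent of $n$, with the following three properties. The value $v_0(T)$ is determined by $[T]_{R_1}$. The function $\Lambda_{i,T}(\cdot+p_i(T))$ is determined by $i$ and $[T]_{R_1}$. Every $S$ that contributes to \eqref{recur} lies in some $\om^N(T')$ with $|\bc(T')-\bc(T)|\le R_1$.

Choose $R_2\ge R_1+2D+R_2/\Theta$. By \eqref{contr}, the collar $[T]_{R_2}$ determines $a(S)-M^Na(T)$ and $[S]_{R_2}$ for all contributing $S$. By induction, $v_n$ is a function of the $R_2$-collar. So \eqref{recur} reads $v_{n+1}=\Nc_n(\bz_{nN}(\lam))v_n$, for a matrix $\Nc_n(\bz)$ indexed by $R_2$-collars. Its entries are trigonometric polynomials of bounded degree with bounded coefficients.

The coefficients are computed from the points
\[
(R\Theta)^{-1}\,\theta^{-nN}\bL M^{nN}\bigl(M^Na(T')-a(S)\bigr),
\]
so they depend on $n$ only through the renormalized shape. They do not change when an orthogonal map is applied to these points, because $\varrho$ is radial and the space of polynomials is invariant. For $\bL=\bL_0$ the renormalized shape is $(\varphi/\theta)^{nN}\bL_0$, and so $\Nc_n$ does not depend on $n$.

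\smallskip
\emph{Step 3: the functions $W_{n,T}$ are windows.} Let $f_n=\Lambda_{nN,T}$ and $f_i=\Qk_{iN}f_{i+1}$, so that $f_0=W_{n,T}$. By Step 1,
\[
\|f_{i+1}\|_{J+1}\le C(\Theta/2)^{n-i}\,\Theta^{-n(J+1)}.
\]
For $r\le J$, inequality \eqref{jackson} then gives
\[
\|f_i-f_{i+1}\|_r\le C\Theta^{-nr}\,\Theta^{-(n-i)(J+1-r)}(\Theta/2)^{n-i}\le C\,2^{-(n-i)}\,\Theta^{-nr}.
\]
The operator $\Qk_{iN}$ enlarges supports by at most $2R\Theta^i$. Summing over $i$, we see that $W_{n,T}$ is a window of level $nN$ and order $J$. Lemma~\ref{lem-win}(i) gives $\|v_n\|^2\le C\Theta^{2nd}\Phi_{k+1}(nN,\lam)$. Together with \eqref{holder}, this yields
\begin{equation}\label{half}
\min\{d^-(\sig,\lam),2k\}\le2\bigl(d-\chi_k^+(\lam)/\log\theta\bigr).
\end{equation}

\emph{Step 4: the opposite inequality.} Let $W=w_*(\Theta^{-n}(\cdot-y))$ and $I=\int ue_\lam W$. For $0\le i\le n$ put
\[
I_i=\sum_SW(p_{iN}(S))\,e_\lam(p_{iN}(S))\,v_i(S).
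\]
By \eqref{defv} and \eqref{recur},
\begin{gather*}
I-I_0=\int ue_\lam\,(W-\Qk_0W),\\
I_i-I_{i+1}=\sum_S\bigl(W-\Qk_{(i+1)N}W\bigr)(p_{iN}(S))\,e_\lam(p_{iN}(S))\,v_i(S).
\end{gather*}
The last sum has $O(\Theta^{(n-i)d})$ nonzero terms. Hence \eqref{jackson} gives
\[
|I-I_0|\le C\Theta^{n(d-J-1)},\qquad|I_i-I_{i+1}|\le C\Theta^{(n-i)(d-J-1)}\|v_i\|,\qquad|I_n|\le C\|v_n\|.
\]
Thus $|I|\le C\Theta^{nb}$, uniformly in $y$, for every $b>\max\{\chi_k^+(\lam)/\log\theta,\ d-k\}$. By Lemma~\ref{lem-win}(ii),
\[
d^-(\sig,\lam)\ge2\min\{d-\chi_k^+(\lam)/\log\theta,\ k\}.
\]
This and \eqref{half} prove the theorem. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Under the first hypothesis, Theorem~\ref{thm2}(i) gives $d^+(\sig,\lam)>d$ almost everywhere. But $d^+=d$ at almost every point where the absolutely continuous part of $\sig$ has positive density. So $\sig$ is singular.

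Under the second hypothesis, Remark~\ref{rem}(b) shows that test functions of all levels have singular spectral measures. These functions are well defined on $X^\fra$ by recognizability \cite[Section 2.2]{ST}. A bounded transversally locally constant function agrees with a test function of level $\ell$, except within a bounded distance of the boundaries of the supertiles of level $\ell$. The density of this boundary layer tends to zero as $\ell\to\infty$, because $\dd<d$. So the test functions are dense in $L^2(\mu)$. The functions with singular spectral measure form a closed subspace, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
The endomorphism $M^\tr$ of $\T^s$ is ergodic for Haar measure, and $\dim(V/\delta_\bz E)$ is constant almost everywhere. Apply the one-sided Oseledets theorem to the cocycle of Lemma~\ref{lem-inv}. For a.e.\ $\bz$ and every $v\in V$, the limit of
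\[
\tfrac1n\log|\Mc(\bz,n)v|_{(M^\tr)^n\bz}
\]
exists and belongs to a fixed finite subset of $[-\infty,\infty)$. For $\lam\ne0$, the linear map $\bL\mapsto\bL^\tr\lam$ is onto $\R^s$. By Fubini's theorem, for a.e.\ $\bL$ the conclusion holds at $\bz=\bL^\tr\lam$ for a.e.\ $\lam$. Now apply Theorem~\ref{thm2}(i).
\end{proof}

\end{document}
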